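\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{formula}[theorem]{Formula}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\IKM}{\mathrm{IKM}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sB}{\mathsf{B}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\CT}{CT}

\title{On Lommel's Integral and the Period Relations\\ for Twisted Bessel Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chuang and Yu proved linear and quadratic relations and determinant formulae for Bessel moments with even powers of the variable, viewed as periods of twisted symmetric powers of the Kloosterman connection. We give an elementary proof of these results. The quadratic relations, including those with regularized moments, are obtained by integrating Lommel's identity over its scale parameter. The determinants are values of a quotient of gamma functions.
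\end{abstract}

\noindent\textbf{Keywords:} Bessel moments, periods, Kloosterman connection, Lommel's integral

\noindent\textbf{MSC Classification:} 33C10, 32G20, 34M35

\section{Introduction}

Let $I=I_0$ and $K=K_0$ be the modified Bessel functions. They solve $\theta^2y=t^2y$, where $\theta=t\partial_t$. Fix an integer $k\ge1$ and put
\[
k'=\lfloor (k-1)/2\rfloor,\qquad n=k'+1,\qquad h=k/2,\qquad
\IKM_k(a,b)=\int_0^\infty I(t)^aK(t)^{k-a}t^b\dd t .
\]
For odd $b$, Fres\'an, Sabbah, and Yu \cite{FSY} realize these moments as periods of $\Sym^k\Kl_2$, where $\Kl_2$ is the Kloosterman connection. For even $b$, Chuang and Yu \cite{CY} realize them as periods of the twist $\sqrt z\Sym^k\Kl_2$ and establish four kinds of relations among them. In this paper, we prove all four by calculus and linear algebra.

\subsection{Earlier work and the statements}

The moment $\IKM_k(a,2j)$ converges for $a\le k'$ and $j\geq 0$. When $k$ is even, $(IK)^h$ has an asymptotic expansion $G(t)\in(2t)^{-h}(1+t^{-2}\mathbb Q[[t^{-2}]])$ at infinity. Let $g_j$ be the coefficient of $t^{-2j-1}$ in $G$. Then
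\[
\int_0^T(IK)^ht^{2j}\dd t=p(T)+g_j\log T+o(1)
\]
for a polynomial $p$, and the regularized moment is $\IKM_k^\reg(h,2j)=p(0)$. For $a\le k'$, the symbol $\IKM_k^\reg(a,2j)$ means the ordinary moment.

If $4\mid k$, all $g_j$ vanish. If $k=4r+2$, then $g_j=0$ for $j<r$ and $g_r=2^{-h}$. In that case we cancel the logarithm by setting $\beta_j=g_j/g_r$ and
\[
q_j=t^{2j+1}-\beta_jt^{2r+1},\qquad
R(a,j)=\IKM_k^\reg(a,2j)-\beta_j\,\IKM_k^\reg(a,2r).
\]
For all other $k$, we set $q_j=t^{2j+1}$ and $R(a,j)=\IKM_k^\reg(a,2j)$.

\subsubsection*{Sum rules}
Zhou \cite{ZH} proved the sum rules conjectured in \cite{BBBG}, and Chuang and Yu extended them to regularized moments. The next formula contains the linear relations of \cite[\S5.3]{CY} for both classes of even $k$ modulo $4$.

\begin{formula}[Section \ref{sec:linear}]\label{f:sum}
For even $k$ and every $i\ge0$,
\[
\sum_{0\le j\le h/2}\binom h{2j}(-\pi^2)^j\,\IKM_k^\reg(2j,2i)=
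\begin{cases}0&\text{if }4\mid k,\\ \frac12(-1)^r\pi^{h+1}g_i&\text{if }k=4r+2.\end{cases}
\]
\end{formula}

\subsubsection*{The dimension over $\mathbb Q$}
Bounds for convergent moments go back to Borwein and Salvy \cite{BS} and Zhou \cite{ZQ}. The following is \cite[Theorem 4]{CY}. Remark \ref{rem:cutoff} explains how the regularization is to be read when $k\equiv2\bmod4$.

\begin{theorem}[Section \ref{sec:linear}]\label{t:dim}
For each $0\le a\le k'$, the numbers $\IKM_k(a,2j)$, $j\ge0$, span a $\mathbb Q$-vector space of dimension at most $\lfloor(k+1)/2\rfloor$. For even $k$, so do the regularized moments $R(h,j)$, $j\ge0$.
\end{theorem}

\subsubsection*{Quadratic relations}
For odd powers of $t$, quadratic relations were conjectured by Broadhurst and Roberts \cite{BR} and proved in \cite{FSY} and \cite{ZW}. The even case is the central result of \cite{CY}. Define the Euler numbers by $2/(e^x+1)=\sum E_mx^m/m!$. For $0\le b,i,j\le k'$ and $0\le a\le h$, put
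\begin{gather*}
\sP_{bj}=\IKM_k(b,2j),\qquad
\sQ_{ia}=\begin{cases}\delta_{a,h}\binom kh^{-1}&\text{if $k=4r+2$ and $i=r$},\\ R(a,i)&\text{otherwise},\end{cases}\\
\sB_{ba}=\frac{(-1)^{k-b}}2\,\frac{(k-a)!\,(k-b)!}{k!\,m!}\,(\pi\ii)^{m+1}E_m,\qquad m=k-a-b .
\end{gather*}
Let $\sD\in\mathrm{GL}_n(\mathbb Q)$ be the matrix of residues defined in \eqref{eq:D}. Up to a rescaling of rows and columns, it is the Poincar\'e pairing matrix of \cite{CY}.

\begin{theorem}[Section \ref{sec:quad}]\label{t:main}
For every $k\ge1$, one has $\sP\,\sD^{-1}\sQ=\sB$.
\end{theorem}

In Section \ref{sec:compare} we check that this is exactly the relation $PD^{-1}P_{\mathrm c}=(-1)^k(2\pi\ii)^{k+1}B$ of \cite{CY}. The relation for the middle part is Corollary \ref{c:mid}.

\subsubsection*{Determinants}
Zhou \cite{ZD} evaluated the determinants of odd moments by an induction on Wronskians of two-scale moments. Chuang and Yu adapted that method to obtain the following.

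\begin{formula}[Appendix \ref{app}]\label{f:det}
One has
\[
\det\sP=\begin{cases}
\displaystyle\sqrt\pi^{\,n(n+1)}\sqrt2^{\,n(n-3)}\prod_{a=1}^{n-1}\frac{a^{n-a}}{(2a+1)^{a+1/2}}&\text{if }k=2n-1,\\[3ex]
\displaystyle\frac{\sqrt\pi^{\,(n+1)^2}}{\Gamma(\frac{n+1}2)\sqrt2^{\,n(n+3)}}\prod_{a=1}^{n-1}\frac{(2a+1)^{n-a}}{(a+1)^{a+1}}&\text{if }k=2n.
\end{cases}
\]
\end{formula}

\subsection{Approach}

The proof of Theorem \ref{t:main} in \cite{CY} builds bases of two de Rham cohomologies and two twisted homologies, computes four pairings, and then invokes the general theorem of \cite{FSYgen} on periods of connections. The analytic proof of the odd case in \cite{ZW} passes to a singular limit of Wronskian matrices for the Vanhove operators. We use neither route. From outside, we need only the standard expansions and monodromy of $I$ and $K$, basic properties of $\Gamma$, and the classical integral \eqref{eq:tan}.

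In Section \ref{sec:conn}, we write down the connection and its horizontal sections $e_a$. In Section \ref{sec:dR}, we construct formal primitives at infinity by solving a triangular system. Their coefficients form $\sD$, and they are a basis of the space of all formal primitives modulo polynomials.

Section \ref{sec:lommel} contains the main step. The generating series of the moments of $e_b$ is itself a formal primitive, and one application of Fubini's theorem shows that its periods are the entries of $\sB$. In Section \ref{sec:rel}, we expand this series in the basis, which gives Theorem \ref{t:main}. Appendix \ref{app} computes the determinant with an arbitrary real exponent of $t$.

Several ingredients are borrowed. The description of compactly supported classes by formal primitives comes from \cite{FSYgen,FSY,CY}, and the operators $L_l$ below come from \cite{BMW,BS}. Identity \eqref{eq:lommel} is the symmetric power of Lommel's integral \cite[\S5.11]{Wat}. The proof of Formula \ref{f:sum} is Zhou's contour argument \cite[\S2.1]{ZS}, with the arc at infinity retained; the nonzero values are his generalized Crandall numbers up to normalization. Evaluating a determinant of integrals through a difference equation is a classical method; see Loeser and Sabbah \cite{LS}.

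Chuang and Yu also interpret the Euler number matrix as an intersection matrix of twisted cycles. The relations among the moments do not depend on this interpretation, and we do not reprove it.

\section{The connection and its horizontal sections}\label{sec:conn}

In this section, we describe the symmetric power of the Bessel equation, first as a system and then as a scalar operator.

\subsection{The pairing and the connection}

Let $V$ be the space of real binary forms of degree $k$ in $X,Y$, with the nondegenerate pairing
\[
\langle X^{k-l}Y^l,\,X^mY^{k-m}\rangle=\delta_{lm}(-1)^l\binom kl^{-1}.
\]
A check on monomials shows that $N_0=Y\partial_X$ and $N_1=X\partial_Y$ are skew-adjoint. In particular, the pairing is invariant under $X\mapsto X+cY$. On $V$-valued functions and formal series, set
\[
\nabla=\theta+N_0+t^2N_1,\qquad\text{so that}\qquad
\theta\langle u,v\rangle=\langle\nabla u,v\rangle+\langle u,\nabla v\rangle .
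\]
The \emph{degree} of a Laurent series in $t^{-1}$ is its largest exponent, and $\CT$ denotes its constant term.

\subsection{Horizontal sections}

We recall the following facts from \cite[\S\S3.71, 7.23]{Wat}. Near $0$, one has $I=1+O(t^2)$ and $K=c-\log t+O(t^2\log t)$ for a constant $c$. Near infinity,
\begin{equation}\label{eq:asy}
I\sim\frac{e^t}{\sqrt{2\pi t}}A(t),\qquad K\sim\sqrt{\frac\pi{2t}}\,e^{-t}A(-t),\qquad A\in1+t^{-1}\mathbb Q[[t^{-1}]].
\end{equation}
These expansions may be differentiated, and the one for $K$ is uniform in $|\arg t|\le\pi$. Finally, $K(e^{\pm\pi\ii}t)=K(t)\mp\pi\ii\,I(t)$. For $0\le a\le k$, define
\[
e_a=\big((\theta I)X-IY\big)^a\big((\theta K)X-KY\big)^{k-a}.
\]

\begin{lemma}\label{l:e}
\begin{enumerate}
\item We have $\nabla e_a=0$ and $\langle e_a,X^k\rangle=I^aK^{k-a}$. Moreover, $e_a=O(|\log t|^k)$ at $0$ and $e_a=O(t^he^{-(k-2a)t})$ at infinity.
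\item For even $k$, the section $e_h$ has an asymptotic expansion $\widehat e$ in powers of $t^{-1}$, with rational coefficients and of degree at most $h$. It satisfies $\nabla\widehat e=0$, $\langle\widehat e,X^k\rangle=G$, and $\widehat e(-t)=(-1)^h\widehat e(t)$.
\item For $\lambda>0$ and $m=k-a-b\ge0$,
\[
\lim_{t\to0^+}\langle e_a(t),e_b(\lambda t)\rangle=(-1)^{k-b}\frac{(k-a)!\,(k-b)!}{k!\,m!}(\log\lambda)^m .
\]
In particular, $\langle e_a,e_b\rangle=0$ if $a+b<k$, and $\langle e_h,e_h\rangle=(-1)^h\binom kh^{-1}$ for even $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $\nabla$ is a derivation, and it kills $(\theta y)X-yY$ whenever $\theta^2y=t^2y$. The rest of (1) is immediate from the definitions and the expansions.

By \eqref{eq:asy}, the two linear factors of $e_a$ have expansions $e^t(2\pi t)^{-1/2}\ell(t)$ and $e^{-t}(\pi/2t)^{1/2}\ell(-t)$, with the same rational series $\ell$ of degree $1$. Hence $\widehat e=(\ell(t)\ell(-t)/2t)^h$, which gives (2).

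Near $0$, we have $e_a=(-1)^kY^a(X+(c-\log t)Y)^{k-a}+O(t)$. By invariance of the pairing, the limit in (3) equals $\langle Y^aX^{k-a},Y^b(X-Y\log\lambda)^{k-b}\rangle$, and the binomial theorem gives its value. For the last assertion, take $\lambda=1$ and note that $\langle e_a,e_b\rangle$ is constant.
\end{proof}

\subsection{The scalar operator}

Put $\rho_l=l(k+1-l)$ and define
\[
L_0=1,\qquad L_1=\theta,\qquad L_{l+1}=\theta L_l-\rho_lt^2L_{l-1},\qquad L=L_{k+1}.
\]
As coordinates of a section $\eta$, we use $f_l=\frac{k!}{(k-l)!}\langle\eta,X^{k-l}Y^l\rangle$ for $0\le l\le k$, with $f_{-1}=f_{k+1}=0$. Differentiating, we get
\begin{equation}\label{eq:coord}
\theta f_l-f_{l+1}-\rho_lt^2f_{l-1}=\frac{k!}{(k-l)!}\langle\nabla\eta,X^{k-l}Y^l\rangle .
\end{equation}
Therefore, for a scalar $q$,
\begin{equation}\label{eq:scalar}
\nabla\eta=qX^k\quad\Longleftrightarrow\quad f_l=L_lf_0\ \ (0\le l\le k)\quad\text{and}\quad Lf_0=k!\,q .
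\end{equation}

\begin{lemma}\label{l:L}
The operator $L_l$ raises degrees by at most $2\lfloor l/2\rfloor$. One has $Lt^s=\sum_{m=0}^n(-1)^mc_m(s)t^{s+2m}$ with $c_m\in\mathbb Z[s]$ and
\[
c_0(s)=s^{k+1},\qquad c_n(s)=\begin{cases}(k!!)^2&\text{if $k$ is odd},\\ (k!!)^2(s+h)&\text{if $k$ is even}.\end{cases}
\]
\end{lemma}

\begin{proof}
Only the value of $c_n$ is not immediate by induction. The coefficient $\tau_l$ of $t^{s+2\lfloor l/2\rfloor}$ in $L_lt^s$ satisfies
\[
\tau_{2p}=-\rho_{2p-1}\tau_{2p-2},\qquad \tau_{2p+1}=(s+2p)\tau_{2p}-\rho_{2p}\tau_{2p-1}.
\]
For odd $k$, this gives $c_n=\rho_1\rho_3\cdots\rho_k=(k!!)^2$. For $k=2n$, it gives
\[
c_n=\sum_{p=0}^n(s+2p)(\rho_1\rho_3\cdots\rho_{2p-1})(\rho_{2p+2}\rho_{2p+4}\cdots\rho_{2n})=(k!!)^2\sum_{p=0}^n(s+2p)w_pw_{n-p},
\]
where $w_p=(2p-1)!!/(2p)!!$. Since $\sum w_px^p=(1-x)^{-1/2}$, the weights $w_pw_{n-p}$ add up to $1$. They are symmetric under $p\mapsto n-p$, so the last sum is $s+n$.
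\end{proof}

\section{The de Rham side}\label{sec:dR}

In this section, we construct the matrix $\sD$. The twist by $\sqrt z$ amounts to keeping only odd powers of $t$. Accordingly, let
\[
\Omega=tV[t^2],\qquad Z=\{\eta\in tV((t^{-2})):\nabla\eta\in\Omega\}.
\]
We call the elements of $Z$ \emph{formal primitives}. For $\eta\in Z$, let $d_j(\eta)$ be the coefficient of $t^{-2j-1}$ in $\langle\eta,X^k\rangle$.

\subsection{Formal primitives and the Poincar\'e matrix}

\begin{lemma}\label{l:eta}
Let $i\ge0$, with $i\ne r$ if $k=4r+2$. There is an $\eta_i\in Z$ with rational coefficients such that $\nabla\eta_i=q_iX^k$ and
\[
\langle\eta_i,X^k\rangle=\frac{(-1)^nk!}{c_n(2i+1-2n)}\,t^{2i+1-2n}+\text{terms of lower degree}.
\]
For even $k$, it can be chosen so that $\CT\langle\widehat e,\eta_i\rangle=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:scalar}, we must solve $Lf=k!\,q_i$ with $f$ odd. We find the coefficients of $f$ in decreasing order, starting from degree $2i+1-2n$. The equation in degree $s+2n$ determines the coefficient of $t^s$, provided that $c_n(s)\ne0$. If $k\not\equiv2\bmod4$, this holds for every odd $s$. If $4\mid k$, the series $\langle\widehat e,\eta_i\rangle$ is odd and has no constant term.

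Now let $k=4r+2$. Only $s=-h$ is exceptional, and there we take the coefficient to be $0$. This yields $\eta\in Z$ with $\nabla\eta=(q_i+\kappa t^h)X^k$ for some $\kappa$. But
\[
0=\CT\theta\langle\widehat e,\eta\rangle=\CT\big((q_i+\kappa t^h)G\big)=g_i-\beta_ig_r+\kappa g_r=\kappa g_r,
\]
so $\kappa=0$.

If $i>r$, we add a rational multiple of $\widehat e$ to make $\CT\langle\widehat e,\eta\rangle$ vanish. This is possible because $\langle\widehat e,\widehat e\rangle$ is a nonzero constant. It does not affect the leading term, because $\deg G=-h<2i+1-2n$. If $i<r$, no correction is needed. Indeed, $\langle\widehat e,\eta\rangle$ is a linear combination of the products $(L_lG)(L_{k-l}f)$, whose degrees are at most $2i+1-h<0$.
\end{proof}

When $k=4r+2$, we also put $\eta_r=\widehat e$, which lies in $Z$ because $h$ is odd. For every $k$, define
\begin{equation}\label{eq:D}
\sD_{ij}=d_j(\eta_i)=\CT\langle\eta_i,t^{2j+1}X^k\rangle,\qquad0\le i,j\le k'.
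\end{equation}
Lemma \ref{l:eta} shows that $\sD_{ij}=0$ for $i+j<k'$. For $i+j=k'$, it gives
\[
\sD_{ij}=\frac{(-1)^nk!}{(k!!)^2}\quad(k\text{ odd}),\qquad
\sD_{ij}=\frac{(-1)^nk!}{(k!!)^2(i-j)}\quad(k\text{ even},\ i\ne j).
\]
In the remaining row, for $k=4r+2$, we have $\sD_{rj}=g_j$, which is zero for $j<r$ and nonzero for $j=r$. Hence $\sD$ is anti-triangular and invertible.

\subsection{A basis of $Z/\Omega$}

\begin{proposition}\label{p:basis}
Every $\eta\in Z$ is congruent modulo $\Omega$ to $\sum_{i=0}^{k'}x_i\eta_i$, where
\[
(x_0,\dots,x_{k'})=(d_0(\eta),\dots,d_{k'}(\eta))\,\sD^{-1}.
\]
\end{proposition}

\begin{proof}
After subtracting this sum, we may assume that $d_0(\eta)=\dots=d_{k'}(\eta)=0$. By \eqref{eq:coord}, we have $f_l\equiv L_lf_0$ and $Lf_0\equiv0$ modulo polynomials. Suppose that $f_0$ contains a negative power of $t$, and let $t^s$ be the highest one. Then $s<-2n$, so $c_n(s)\ne0$, and $Lf_0$ contains the negative power $t^{s+2n}$. This is a contradiction. Hence all the $f_l$ are polynomials, and $\eta\in\Omega$.
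\end{proof}

\section{Lommel's integral and the Betti matrix}\label{sec:lommel}

In this section, we attach periods to formal primitives. We compute them first for the $\eta_i$ and then for the generating series of the moments.

\subsection{Regularized periods}

For $\eta\in Z$, let $\eta^*$ be obtained by dropping the terms of degree less than $-2k$. For $0\le a\le h$, define
\begin{equation}\label{eq:Pi}
\Pi_a(\eta)=\lim_{T\to\infty}\left(\int_0^T\langle e_a,\nabla\eta\rangle\frac{\mathrm dt}t-\langle e_a(T),\eta^*(T)\rangle\right).
\end{equation}
The derivative of the bracket is $\langle e_a,\nabla\eta-\nabla\eta^*\rangle/T=O(T^{h-2k})$, which is integrable at infinity, so the limit exists. For $\eta\in\Omega$ the bracket is identically zero. Thus $\Pi_a$ is a linear form on $Z/\Omega$.

\begin{lemma}\label{l:Q}
For the elements $\eta_i$ of Lemma \ref{l:eta}, one has $\Pi_a(\eta_i)=R(a,i)$. If $k=4r+2$, then $\Pi_a(\eta_r)=\delta_{a,h}\binom kh^{-1}$. In particular, $\Pi_a(\eta_i)=\sQ_{ia}$ for $0\le i\le k'$.
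\end{lemma}

\begin{proof}
The integrand in \eqref{eq:Pi} is $I^aK^{k-a}q_i/t$. The subtracted term tends to $0$ if $a\le k'$. If $a=h$, it equals $o(1)$ plus a polynomial in $T$ with constant term $\CT\langle\widehat e,\eta_i\rangle=0$. This proves the first claim. For $\eta_r=\widehat e$, the integral vanishes and the limit is $-\langle e_a,e_h\rangle$, which is given by Lemma \ref{l:e}(3).
\end{proof}

\subsection{The generating series of the moments}

For $0\le b\le k'$, the section $e_b$ decays exponentially. Put
\[
u_j=\int_0^\infty e_b(x)x^{2j}\dd x\in V,\qquad\zeta_b=\sum_{j\ge0}u_jt^{-2j-1}.
\]
Integrating $x^{2j}\nabla e_b=0$ by parts gives $-(2j+1)u_j+N_0u_j+N_1u_{j+1}=0$. This says that $\nabla\zeta_b=tN_1u_0$. Hence
\begin{equation}\label{eq:zeta}
\zeta_b\in Z,\qquad d_j(\zeta_b)=\langle u_j,X^k\rangle=\IKM_k(b,2j).
\end{equation}

We shall use the evaluation
\begin{equation}\label{eq:tan}
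\int_0^\infty\frac{(\log\lambda)^m}{\lambda^2-1}\dd\lambda=\int_{-\infty}^\infty\frac{x^m\dd x}{2\sinh x}=\frac12(\pi\ii)^{m+1}E_m\qquad(m\ge1).
\end{equation}
It is the Taylor expansion in $y$ of the classical formula $\int_0^\infty\frac{\sinh yx}{\sinh x}\dd x=\frac\pi2\tan\frac{\pi y}2$, valid for $|y|<1$.

\begin{proposition}\label{p:key}
For $0\le b\le k'$ and $0\le a\le h$, one has $\Pi_a(\zeta_b)=\sB_{ba}$.
\end{proposition}

\begin{proof}
Let $W(\lambda,t)=\langle e_a(t),e_b(\lambda t)\rangle$. Since both sections are horizontal and $N_0,N_1$ are skew-adjoint,
\[
\partial_tW=(1-\lambda^2)\,t\,\langle e_a(t),N_1e_b(\lambda t)\rangle .
\]
For $\lambda\ne1$, we obtain Lommel's identity
\begin{equation}\label{eq:lommel}
\int_0^T\langle e_a(t),N_1e_b(\lambda t)\rangle\,t\dd t-\frac{W(\lambda,T)}{1-\lambda^2}=\frac{W(\lambda,0)}{\lambda^2-1}.
\end{equation}

Now integrate over $\lambda\in(0,\infty)$. As $k-a-b\ge1$, the right side is integrable, with integral $\sB_{ba}$ by Lemma \ref{l:e}(3) and \eqref{eq:tan}. In the first term, substitute $x=\lambda t$. The double integral converges absolutely, because $e_a$ is integrable on $(0,T)$ and $e_b$ on $(0,\infty)$. Its value is $\int_0^T\langle e_a,N_1u_0\rangle\dd t$. The middle term is therefore integrable too, and for every $T>0$,
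\begin{equation}\label{eq:exact}
\int_0^T\langle e_a,\nabla\zeta_b\rangle\frac{\mathrm dt}t-\int_0^\infty\frac{T\,\langle e_a(T),e_b(x)\rangle}{T^2-x^2}\dd x=\sB_{ba}.
\end{equation}

It remains to let $T\to\infty$. By the finite geometric series, the second integral in \eqref{eq:exact} equals
\[
\langle e_a(T),\zeta_b^*(T)\rangle+T^{1-2k}\int_0^\infty\frac{x^{2k}\langle e_a(T),e_b(x)\rangle}{T^2-x^2}\dd x .
\]
On the range $|x-T|\ge1$, we have $|T^2-x^2|\ge T$, so this range contributes $O(T^{h-2k})$ to the last term. On the range $|x-T|\le1$, we may replace $e_b(x)$ by $e_b(x)-e_b(T)$, since $\langle e_a,e_b\rangle=0$. The derivative of $e_b$ decays exponentially, so this range contributes an exponentially small amount by the mean value theorem. Thus the left side of \eqref{eq:exact} tends to $\Pi_a(\zeta_b)$.
\end{proof}

\section{Relations among the twisted moments}\label{sec:rel}

In this section, we deduce the linear and quadratic relations and compare our normalization with that of \cite{CY}.

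\subsection{Linear relations}\label{sec:linear}

\begin{proof}[Proof of Formula \ref{f:sum}]
Let $F(t)=\big(K(t)K(e^{\pi\ii}t)\big)^h$ on $-\pi\le\arg t\le0$. By the monodromy of $K$, its values at $t>0$ and at $e^{-\pi\ii}t$ are $K^h(K-\pi\ii I)^h$ and $K^h(K+\pi\ii I)^h$. Hence
\[
\int_{-T}^TF(t)t^{2i}\dd t=2\sum_{0\le j\le h/2}\binom h{2j}(-\pi^2)^j\int_0^TI^{2j}K^{k-2j}t^{2i}\dd t .
\]
The singularity at $0$ is logarithmic, so we may move the path to the lower semicircle. There $F\sim(-\pi\ii)^hG$ uniformly, by \eqref{eq:asy}. Along the semicircle, $t^{-1}$ integrates to $\pi\ii$, and any other power $t^s$ integrates to a multiple of $T^{s+1}$. The constant term as $T\to\infty$ is therefore $\pi\ii(-\pi\ii)^hg_i$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dim}]
By Proposition \ref{p:basis}, each $\eta_j$ is a rational combination of $\eta_0,\dots,\eta_{k'}$ modulo $\Omega$. Applying $\Pi_a$, we see that each $R(a,j)$ lies in the $\mathbb Q$-span of the $n$ numbers $\sQ_{0a},\dots,\sQ_{k'a}$. This settles every case except $k=4r+2$ with $a\le k'$. In that case $\sQ_{ra}=0$, and we replace this generator by $\IKM_k(a,2r)$.
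\end{proof}

\begin{remark}\label{rem:cutoff}
For $k=4r+2$, the logarithm is removed in \cite[\S5.1]{CY} by subtracting $g_j\int_\varepsilon^T\mathrm dt/t$. When $g_j\ne0$, the result depends on $\varepsilon$ and has no limit as $\varepsilon\to0$. The periods that actually occur in \cite{CY}, and to which the proof of the bound there applies, are the combinations $R(h,j)$. They do not depend on $\varepsilon$. Equivalently, they are the regularized moments for the value of $\varepsilon$ that makes the moment with $j=r$ vanish.
\end{remark}

\subsection{Quadratic relations}\label{sec:quad}

\begin{proof}[Proof of Theorem \ref{t:main}]
By \eqref{eq:zeta} and Proposition \ref{p:basis},
\[
\zeta_b\equiv\sum_{i=0}^{k'}(\sP\sD^{-1})_{bi}\,\eta_i\pmod\Omega .
\]
Apply $\Pi_a$. The left side becomes $\sB_{ba}$ by Proposition \ref{p:key}, and the right side becomes $(\sP\sD^{-1}\sQ)_{ba}$ by Lemma \ref{l:Q}.
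\end{proof}

The next statement involves only convergent moments. If $k=4r+2$, let $\sP'$ and $\sD'$ be obtained from $\sP$ and $\sD$ as follows: subtract $\beta_j$ times column $r$ from column $j$ for each $j\ne r$, delete column $r$ from both matrices, and delete row $r$ from $\sD$. For other $k$, let $\sP'=\sP$ and $\sD'=\sD$.

\begin{corollary}\label{c:mid}
The matrix $\sD'$ is invertible, and $\sP'(\sD')^{-1}(\sP')^{t}=(\sB_{ba})_{0\le b,a\le k'}$.
\end{corollary}

\begin{proof}
For $k\not\equiv2\bmod4$, the columns of $\sQ$ with $a\le k'$ form $\sP^t$. Let $k=4r+2$. After the column operations, the only nonzero entry in row $r$ of $\sD$ is $g_r$, in column $r$. Hence $\sD'$ is invertible, and $\sP'(\sD')^{-1}$ is $\sP\sD^{-1}$ with column $r$ deleted. For $a\le k'$, we have $\sQ_{ra}=0$ and $\sQ_{ia}=\sP'_{ai}$ for $i\ne r$. The claim now follows from Theorem \ref{t:main}.
\end{proof}

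For example, when $k=3$ we have $Lt^s=s^4t^s-(10s^2+20s+12)t^{s+2}+9t^{s+4}$, which gives $\sD=\left(\begin{smallmatrix}0&2/3\\2/3&4/27\end{smallmatrix}\right)$. The entry $b=a=0$ reads
\[
\IKM_3(0,0)^2-9\,\IKM_3(0,0)\,\IKM_3(0,2)=3\pi^4/8 .
\]

\subsection{Comparison with the matrices of Chuang and Yu}\label{sec:compare}

In the notation of \cite{CY}, put $z=t^2/4$, $v_0=X$, $v_1=Y/2$, and multiply sections by $\sqrt z=t/2$. Then $z\nabla_{\partial_z}$ becomes $\frac12\nabla$, and the algebraic pairing becomes $2^k\langle\ ,\ \rangle$. The form $v_0^kz^j\,\mathrm dz/z$ becomes $4^{-j}t^{2j+1}X^k\,\mathrm dt/t$. For $k=4r+2$, one has $\beta_j=4^{j-r}\gamma_{k,j-r}$.

The class $\widetilde\omega_{k,i}$ has the formal primitive $4^{-i}\eta_i$ at infinity, and $\widehat m_{2r+1}$ has the primitive $-\widehat e$. The primitives at $0$ are power series and contribute no residue. The residue at infinity of $\varphi\,\mathrm dt/t$, taken in the coordinate $1/z$, is $-\frac12\CT\varphi$. Consequently the Poincar\'e matrix $D$ and the period matrices of \cite{CY} are
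\begin{gather*}
D_{ij}=-2^{k-1-2i-2j}\,\sD_{ij},\\
P_{bj}=(-1)^{k-b}(\pi\ii)^b\,2^{k-2j}\,\sP_{bj},\qquad
(P_{\mathrm c})_{ia}=(-1)^{k-a}(\pi\ii)^a\,2^{k-2i}\,\sQ_{ia}.
\end{gather*}
When $k=4r+2$, row $r$ of both $D$ and $P_{\mathrm c}$ carries an extra factor $-4^r$. This does not change $D^{-1}P_{\mathrm c}$, and neither does any other choice of the multiples of $\widehat e$ in the $\eta_i$. Theorem \ref{t:main} now gives
\begin{align*}
(PD^{-1}P_{\mathrm c})_{ba}&=-2^{k+1}(-\pi\ii)^{a+b}\,\sB_{ba}\\
&=(-1)^k(2\pi\ii)^{k+1}\cdot\frac{(-1)^{a+1}}2\,\frac{(k-a)!\,(k-b)!}{k!}\,\frac{E_{k-a-b}}{(k-a-b)!}.
\end{align*}
The factor after the dot is the entry $B_{ba}$ of \cite[\S4.3]{CY}. The same rescaling turns Corollary \ref{c:mid} into the middle part relation of \cite[\S5.3]{CY}, with $a,b\ge1$ when $k\equiv2\bmod4$.

\appendix
\section{The determinant of the moments}\label{app}

For real $s>0$, put
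\[
M_a(s)=\int_0^\infty I^aK^{k-a}t^{s-1}\dd t,\qquad\Delta(s)=\det\big(M_a(s+2j)\big)_{0\le a,j\le k'} .
\]
Then $\det\sP=\Delta(1)$. Let $\nu=k+1-2n$, which is $0$ for odd $k$ and $1$ for even $k$.

\begin{proposition}\label{p:det}
For all $s>0$, one has $\Delta(s)=C\,\Phi(s)$, where
\[
\Phi(s)=\Big(\frac{2^n}{k!!}\Big)^s\frac{\Gamma(\frac s2)^{k+1}}{\Gamma(\frac{s+n}2)^\nu},\qquad
C=4^{-n}\pi^{n(k-n)/2}(k!!)^{1-h}\prod_{a=0}^{k'}(k-2a-1)!\,.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:scalar}, the operator $L=\sum(-1)^mt^{2m}c_m(\theta)$ kills $I^aK^{k-a}$. Integration by parts gives the Borwein--Salvy recurrence
\[
\sum_{m=0}^n(-1)^mc_m(-s-2m)M_a(s+2m)=0 .
\]
By Lemma \ref{l:L}, $c_0(-s)=(-1)^{k+1}s^{k+1}$ and $c_n(-s-2n)=(-1)^{k+1}c_n(s)$. Substituting the recurrence into the last column of $\Delta(s+2)$, we find
\[
\Delta(s+2)=\frac{s^{k+1}}{c_n(s)}\Delta(s).
\]
The function $\Phi$ satisfies the same equation. Hence $\Delta/\Phi$ has period $2$, and it suffices to show that it tends to $C$ as $s\to\infty$.

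Put $\mu_a=k-2a$, so that $\prod\mu_a=k!!$ and $\sum\mu_a=n(n+\nu)$. By \eqref{eq:asy}, $I^aK^{k-a}\sim2^{-h}\pi^{\mu_a/2}t^{-h}e^{-\mu_at}$ at infinity. The part of $M_a(s)$ over a fixed interval $(0,T)$ is $O(T^s)$, which is negligible. Since $\Gamma(s+x)\sim s^x\Gamma(s)$, we obtain
\[
M_a(s+2j)\sim\big(2^{-h}\pi^{\mu_a/2}\mu_a^{h-s}\big)\cdot\big(\Gamma(s)s^{2j-h}\big)\cdot\mu_a^{-2j}.
\]
Remove the first factor from each row and the second from each column. The remaining determinant tends to the Vandermonde determinant
\[
\mathcal V=(k!!)^{2-2n}\prod_{0\le a<b\le k'}4(b-a)(k-a-b)=2^{n(k-n)}(k!!)^{1-k}\prod_{a=0}^{k'}(k-2a-1)!\,.
\]
Here we used $\prod_{b=a+1}^{k'}(b-a)(k-a-b)=(k-2a-1)!/(n-a)^\nu$, and $k!!=2^nn!$ for even $k$. Therefore
\[
\Delta(s)\sim\mathcal V\,2^{-nh}\pi^{n(n+\nu)/2}(k!!)^{h-s}\,\Gamma(s)^ns^{-n(1+\nu)/2}.
\]
On the other hand, the duplication formula gives $2^s\Gamma(s/2)^2\sim(8\pi/s)^{1/2}\Gamma(s)$, so
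\[
\Phi(s)\sim(2^{3+\nu}\pi)^{n/2}(k!!)^{-s}\,\Gamma(s)^ns^{-n(1+\nu)/2}.
\]
The ratio of the two right sides is $C$.
\end{proof}

\begin{proof}[Proof of Formula \ref{f:det}]
At $s=1$, Proposition \ref{p:det} reads
\[
\det\sP=\frac{\sqrt\pi^{\,(n+\nu)(n+1)}}{2^n(k!!)^h\,\Gamma(\frac{n+1}2)^\nu}\prod_{a=0}^{k'}(k-2a-1)!\,.
\]
Since $(2a)!=2^aa!\,(2a-1)!!$, the product equals $2^{n(n-1)/2}\prod_{a=1}^{n-1}a^{n-a}(2a+1)^{n-1+\nu-a}$. Inserting $k!!=\prod_{a=1}^{n-1}(2a+1)$ for odd $k$, and $k!!=2^nn!$ for even $k$, gives the two stated expressions.
\end{proof}

\begin{remark}
Let $k=4r+2$. Use Formula \ref{f:sum} as a row operation on row $0$ of $\sP$, and then perform the column operations that define $\sP'$. Row $0$ is left with the single entry $(-1)^r(\pi/2)^{h+1}$, in column $r$. Hence the rows $1,\dots,k'$ of $\sP'$ have determinant $(2/\pi)^{h+1}\det\sP$. After rescaling, this is the value of $\det P_{\mathrm{mid}}$ in \cite[\S5.3]{CY}.
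\end{remark}

\begin{remark}
As $s\to0^+$, one has $M_a(s)\sim(k-a)!\,s^{a-k-1}$. Expanding $\Delta(s)$ along its first column gives
\[
\det\big(\IKM_k(a,2j-1)\big)_{1\le a,j\le k'}=\frac{2^{k+1}\,C}{k!\,\Gamma(n/2)^\nu}.
\]
So Proposition \ref{p:det} also evaluates the Broadhurst--Mellit determinants treated in \cite{ZD}.
\end{remark}

\end{document}
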